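# Goodness-of-fit testing in sparse regression: the minimax rate and a computational barrier at $s=\sqrt n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the smallest smooth nonlinearity in an unknown sparse direction that can be detected in an $s$-sparse linear or logistic regression with $p\ge n$ covariates and unknown design distribution. Not knowing the regression coefficient costs $s\log p/n$, the square of its estimation error. The classical nonparametric testing rate therefore remains attainable for $s$ polynomially larger than $\sqrt n$. We also determine, up to logarithms, the rate attainable in polynomial time for a known or boundedly sparse direction, assuming the bipartite planted clique conjecture. The two rates separate exactly at $s=\sqrt n$. So for nonparametric model checking, the familiar $\sqrt n$ sparsity barrier is computational rather than statistical.

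## 1. The question and previous work

Tan, Tang and Zhu (arXiv, January 2026) test whether $E[Y\mid X]=\mu(\beta^\top X)$ for an $s$-sparse $\beta$. They seek power against both low- and high-frequency departures in unknown directions. The underlying questions are how small a departure can be detected, and what the unknown $\beta$ costs.

The best results I know are the following. All attributions are from memory.

* **High-dimensional goodness of fit.** Tan, Tang and Zhu obtain a null limit and pointwise local power for a fixed projection. They assume $s\log p=o(n^{1/4})$ and a linear conditional mean condition on $X$. Shah and Bühlmann (JRSSB 2018) and Janková, Shah, Bühlmann and Samworth (JRSSB 2020) developed residual prediction tests. Without minimal-signal conditions, the general guarantees for such tests need $s=o(\sqrt n)$ or more.
* **Fixed dimension.** The minimax rate for $\nu$-smooth departures in $d$ variables is $n^{-2\nu/(4\nu+d)}$ (Ingster 1993; Guerre and Lavergne 2002). Adaptive tests are due to Spokoiny (1996), Horowitz and Spokoiny (2001), and Baraud, Huet and Laurent (2003).
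* **Linear alternatives.** Ingster, Tsybakov and Verzelen (2010) treat sparse linear signals. For one coefficient with a sparse nuisance, the optimal rate is $n^{-1/2}+s\log p/n$ (Cai and Guo 2017; see also Ren, Sun, Zhang and Zhou 2015). Debiasing attains it in polynomial time.

To my knowledge, neither the minimax rate nor the polynomial-time rate was known for testing a sparse model against nonparametric alternatives.

## 2. Results

We observe $N=3n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$ and write $m(x)=E[Y\mid X=x]$. Fix:

* a level $\alpha\in(0,1/2)$, integers $d,r\ge1$, and a smoothness $\nu\in(d/4,r]$;
* a constant $K$, sufficiently large in terms of $d$;
* a link $\mu\in C^2(\mathbb R)$ with $\mu'>0$ and $\mu',\mu''$ bounded, such as the identity, logistic or probit link.

Constants $c,C$ depend only on fixed quantities. All statements are for large $n$, with
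$$p\ge n,\qquad s\ge1,\qquad S:=s\log p=o(n).$$

We write $|\cdot|$ for the Euclidean norm. A vector $V$ is *$K$-sub-Gaussian* if $E\exp\{(u^\top V)^2/K^2\}\le2$ for every unit $u$. Under both hypotheses, $X$ is $K$-sub-Gaussian with $EXX^\top\succeq I/K$, and $Y-m(X)$ is $K$-sub-Gaussian given $X$. The design and error laws are unknown, and the errors may be heteroscedastic. Put $\mathbb B_s=\{\beta:|\beta|_0\le s,\ |\beta|\le K\}$.

**Null hypothesis.** $m(X)=\mu(\beta^\top X)$ for some $\beta\in\mathbb B_s$.

Let $Q=[-\frac12,\frac12]^d$. Functions on $Q$ are extended by zero. The symbol $\|\cdot\|$ denotes the $L_2(Q)$ norm of a function or the operator norm of a matrix. An *index* is a $p\times d$ matrix $\Theta$ with orthonormal columns. We consider two cases.

* *Known index:* $\Theta$ is given. Put $\Lambda=1$.
* *Unknown index:* $\Theta$ has at most $k\ge d$ nonzero rows. Put $\Lambda=k\log p$, and assume $\Lambda=o(n)$.

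**Alternative at separation $\rho$.** For some such $\Theta$, with $Z=\Theta^\top X$, the following hold.

**(G)** On $\{Z\in Q\}$ we have $m(X)=\mu(\beta^\top X+g(Z))$. Here $\beta\in\mathbb B_s$, the Hölder norm $\|g\|_{C^\nu(Q)}$ is at most $K$, $\int_Q z\,g(z)\,dz=0$, and $\|g\|\ge\rho$.

**(D)** $Z$ has a density that is at most $K$ everywhere and at least $1/K$ on $Q$. Given $Z=z\in Q$, the vector $X$ is $K$-sub-Gaussian, and $\operatorname{Var}(u^\top X\mid Z=z)\ge|u|^2/K$ whenever $\Theta^\top u=0$.

The orthogonality in (G) says that the linear part of $g$ is counted in $\beta$. Off $\{Z\in Q\}$, the function $m$ is unrestricted. Condition (D) holds for centered Gaussian designs with eigenvalues bounded above and below, but it also allows $E[X\mid Z]$ to be nonlinear. It is not assumed under the null.

A test *succeeds at $\rho$* if its level is at most $\alpha$ and its power is at least $1-\alpha$, uniformly over these classes. Define $\gamma=4\nu/(4\nu+d)\in(\frac12,1)$ and
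$$
\rho_{\rm stat}=\sqrt{\frac\Lambda n}+\Big(\frac{\sqrt\Lambda}{n}\Big)^{\gamma/2}+\frac Sn,
\qquad
\rho_{\rm comp}=\sqrt{\frac\Lambda n}+\Big(\frac{\sqrt\Lambda}{n}\Big)^{\gamma/2}+\Big(\frac Sn\Big)^{\gamma}.
$$

The lower bounds use one more condition.

**(L)** The link is the identity or logistic, and $s,k\le p^{1/2-\iota}$ for a fixed $\iota>0$. A known index consists of the first $d$ coordinate vectors.

**Theorem 1 (minimax rate).**

(a) If $\nu\ge d/2$, some test succeeds at $C\rho_{\rm stat}$. For an unknown index, this test needs to know neither $k$ nor $\nu$.

(b) Under (L), no test succeeds at $c\rho_{\rm stat}$.

(c) Under (L), if $S\ge n^{2/3}$, no test succeeds at $c(S^{3/2}/n^2)^{\gamma/2}$.

Part (c) shows that the restriction in (a) is necessary. If $\nu<d/2$, then $\gamma<2/3$. For a known index and $S\asymp n^{2/3+\epsilon}$ with small $\epsilon>0$, the bound in (c) then exceeds $\rho_{\rm stat}$ by a power of $n$.

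We count computation in the usual real-number model with random sampling. Hardness rests on the following conjecture, stated by Brennan and Bresler (COLT 2020).

**Bipartite planted clique (BPC) conjecture.** Let $m_1,m_2$ be polynomially related, and let $k_i=o(\sqrt{m_i})$. No randomized polynomial-time algorithm distinguishes, with vanishing errors, an $m_1\times m_2$ matrix of fair bits from such a matrix with a uniformly random $k_1\times k_2$ submatrix set to one.

**Theorem 2 (polynomial-time rate).**

(a) If $\log^3p=o(n^{2\gamma-1})$, a test based on semidefinite programming succeeds at $C\rho_{\rm comp}$. It runs in polynomial time if the index is known or $k$ is bounded.

(b) Assume (L) and the BPC conjecture. Let $s=\lfloor n^\sigma\rfloor$ and $p=\lfloor n^{\sigma'}\rfloor$, where $\frac12<\sigma<1$ and $\sigma'>2\sigma$. Then no randomized polynomial-time test succeeds at $(s/n)^\gamma/\log^3n$ for all large $n$, even if the index is known.

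Under (L), with $\nu\ge d/2$, $p$ a power of $n$ and $k$ bounded, the optimal rates up to logarithms are therefore:

| Sparsity | All tests | Polynomial-time tests (under BPC) |
|---|---|---|
| $s\le n^{1/2}$ | $n^{-\gamma/2}$ | $n^{-\gamma/2}$ |
| $n^{1/2}<s\le n^{1-\gamma/2}$ | $n^{-\gamma/2}$ | $(s/n)^\gamma$ |
| $n^{1-\gamma/2}<s\ll n$ | $s/n$ | $(s/n)^\gamma$ |

For Lipschitz single-index departures, for example, the unknown $\beta$ is statistically free up to $s\approx n^{3/5}$. It is computationally free only up to $s\approx n^{1/2}$.

The proofs also cover local alternatives of a fixed shape.

**Corollary 3.** Let the index be known and $\log^3p=o(n)$. Restrict (G) to multiples of a fixed $h\in C^\nu(Q)$ with $\|h\|=1$ and $\int_Q zh(z)\,dz=0$. A polynomial-time test not depending on $h$ succeeds at $C_h(n^{-1/2}+S/n)$. Under (L), no test succeeds at $c_hS/n$. In that setting, the rate $n^{-1/2}$ is attainable if and only if $s\log p=O(\sqrt n)$.

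## 3. Preliminaries

Split the sample into blocks $0,1,2$ of size $n$. Write $P_n$ for a block average and $P$ for expectation. Write $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for the empirical inner product and norm. Every $o(1)$ is uniform over the distributions considered.

We use the standard Hoeffding, Bernstein, symmetrization, contraction and net inequalities. We also use **Rudelson's inequality** (Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, Theorem 5.48). For i.i.d. vectors with $\|EVV^\top\|\le C$, it gives
$$E\|(P_n-P)VV^\top\|\le C'(\sqrt w+w),\qquad w=\frac{\log n}{n}\,E\max_{i\le n}|V_i|^2. \tag{1}$$

The first lemma is the standard Lasso argument (compare Negahban, Ravikumar, Wainwright and Yu 2012).

**Lemma 4.** There is a polynomial-time estimator $\hat\beta\in\mathbb B_s$, computed from block 0, such that under the null $|\hat\beta-\beta|\le C\sqrt{S/n}$ with probability $1-o(1)$.

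*Proof.* Let $\Psi'=\mu$. Choose $\lambda=C\sqrt{\log p/n}$ so that $|P_n(Y-m(X))X|_\infty\le\lambda/2$ with probability $1-o(1)$. Let $\tilde\beta$ minimize
$$P_n[\Psi(b^\top X)-Yb^\top X]+\lambda|b|_1$$
over $|b|\le K$, to within $\lambda^2$. Put $u=\tilde\beta-\beta$ and $J=\operatorname{supp}\beta$. Comparing with $b=\beta$ gives
$$0\le\mathcal B:=P_n[\Psi(\tilde\beta^\top X)-\Psi(\beta^\top X)-\mu(\beta^\top X)u^\top X]\le\tfrac\lambda2(3|u_J|_1-|u_{J^c}|_1)+\lambda^2.$$
We may assume $|u|\ge\lambda$. Then $|u|_1\le6\sqrt s|u|$ and $\mathcal B\le3\lambda\sqrt s|u|$.

For a constant $L$, let $q(t)=\min\{|t|,(L-|t|)_+\}^2$, and put $e=u/|u|$. Since $\mu'$ is bounded below on compact sets,
$$\mathcal B\ge c_L|u|^2P_n\big[1\{|\beta^\top X|\le L\}\,q(e^\top X)\big].$$
For large $L$, the corresponding expectation is at least $1/(2K)$ for every fixed unit $e$. By symmetrization and contraction, the expected supremum of the deviation over $|e|_1\le6\sqrt s$ is $O(\sqrt{S/n})=o(1)$. Hence $|u|\le C\lambda\sqrt s$.

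Let $\hat\beta$ keep the $s$ entries of $\tilde\beta$ largest in absolute value. This at most doubles the error. ∎

We will need no accuracy from $\hat\beta$ under the alternative.

**Lemma 5.** Assume (D) and put $\chi=1\{Z\in Q\}$. Let $|b|\le K$, let $f\in L_2(Q)$ be orthogonal to linear functions, and let $F=\chi\cdot(f(Z)+u^\top X)$. Then
$$E[\mu'(b^\top X)F^2]\ge c(\|f\|^2+|u|^2). \tag{2}$$
If also $\|f\|_\infty\le K$ and $|u|\le2K$, then
$$E[\{\mu(b^\top X+F)-\mu(b^\top X)\}F]\ge c(\|f\|^2+|u|^2). \tag{3}$$

*Proof.* Write $u=\Theta a+w$ with $\Theta^\top w=0$. Given $Z=z\in Q$, we have $F=t+w^\top X$ with $t=f(z)+a^\top z$. Let $v^2=E[F^2\mid z]$. By (D), $|w|\le Cv$, and so $|t|\le v+C|w|\le Cv$. Thus
$$v^2\ge c(t^2+|w|^2),\qquad E[F^4\mid z]\le Cv^4.$$
By Cauchy–Schwarz, any event of conditional probability at least $1-c_0$ carries at least half of $E[F^2\mid z]$.

For a large constant $L$, use the event $\{|b^\top X|\le L\}$ for (2), and $\{|b^\top X|+|F|\le L\}$ for (3). On these events the relevant values of $\mu'$ are bounded below. Now integrate over $z$, using $\int_Qt^2\,dz=\|f\|^2+|a|^2/12$. ∎

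By (3) and Cauchy–Schwarz, $\|g\|$ is equivalent to the $L_2$ distance, on $\{Z\in Q\}$, between $m$ and the null model.

**Approximation spaces.** For $j\ge1$, divide $Q$ into $2^{jd}$ equal cubes. Consider the piecewise polynomials of degree at most $r$ that are orthogonal in $L_2(Q)$ to linear functions. This space has dimension $D\asymp2^{jd}$. Let $\phi=(\phi_1,\dots,\phi_D)^\top$ be an orthonormal basis.

By scaling, $|\phi|^2\le CD$, and $\phi$ is $CD^{3/2}$-Lipschitz on each cube. For $g$ as in (G), put $\eta=\int_Q\phi g$. Then $\eta^\top\phi$ is also the projection of $g$ onto all the piecewise polynomials, so Taylor's theorem gives
$$\|g-\eta^\top\phi\|_\infty\le CD^{-\nu/d}. \tag{4}$$
In particular $\|g\|_\infty\le C(D^{-\nu/d}+\sqrt D\|g\|)$ for every $j$. Hence, uniformly over (G),
$$\|g\|\to0\quad\Longrightarrow\quad\|g\|_\infty\to0. \tag{5}$$

We will choose dimensions by the following rule. For $1/n\le\pi\le1$,
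$$D\asymp\pi^{-2(1-\gamma)}\quad\Longrightarrow\quad D^{-2\nu/d}\asymp\sqrt D\,\pi\asymp\pi^\gamma,\qquad D\le Cn^{2-2\gamma}. \tag{6}$$
Note that $2-2\gamma<1$.

## 4. The tests

A *probe* is a triple $(\Theta',j,x)$, where $\Theta'$ is a $p\times d$ matrix, $j$ is a resolution with $D\le n$, and $x>0$. We use a finite deterministic family of probes with $\sum e^{-x}\le\alpha/4$. In particular $x>1$. This weighting follows Baraud, Huet and Laurent.

Fix a probe and a block $l\in\{1,2\}$. Put $Z_i'=\Theta'^\top X_i$ and $\chi_i=1\{Z_i'\in Q\}$. Let $\Phi$ have rows $\phi(Z_i')^\top$ and let $\mathbb X$ have rows $\chi_iX_i^\top$. Define
$$\Omega=\operatorname{diag}(\mu'(\hat\beta^\top X_i)),\qquad R_i=\chi_i\{Y_i-\mu(\hat\beta^\top X_i)\}.$$

Using only $\hat\beta$ and the covariates, we look for $W\in\mathbb R^{n\times D}$ such that
$$\|W\|\le C_1\sqrt n,\qquad\|W^\top\Omega\Phi/n-I\|\le\tfrac14. \tag{7}$$
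We also constrain $\Gamma=W^\top\Omega\mathbb X/n$. The **exact version** requires
$$|\Gamma u|^2\le C_1\frac{D+S}{n}|u|^2\quad\text{for all $2s$-sparse }u. \tag{8}$$
The **SDP version** instead requires a symmetric matrix $H$ with
$$\Gamma^\top\Gamma\preceq C_1\frac DnI+H,\qquad\max_{a,b}|H_{ab}|\le C_1\frac{\sqrt D\log p}{n}. \tag{9}$$
These are matrix versions of the debiasing program of Javanmard and Montanari (2014).

Put $\tau^2=(D+S)/n$ in the exact version and $\tau^2=(D+S\sqrt D)/n$ in the SDP version. Since $|u|_1^2\le2s|u|^2$ for $2s$-sparse $u$, both versions give
$$|\Gamma u|\le C\tau|u|\quad\text{for all $2s$-sparse }u. \tag{10}$$

*Retain* the probe if, in both blocks, $\|\Phi\|\le C_1\sqrt n$ and a feasible $W$ is found. For a retained probe, let $\xi_l=W^\top R/n$, computed in block $l$, and put
$$\kappa^2=\frac{S+x}{n},\qquad\zeta^2=\frac{\sqrt{Dx}+x}{n}+\tau^2\frac Sn.$$
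Let $|v|_{(2s)}$ be the Euclidean norm of the $2s$ entries of $v$ largest in absolute value.

**Reject if some retained probe satisfies at least one of**
$$|\mathbb X^\top R/n|_{(2s)}>C_2\kappa,\qquad|\Phi^\top R/n|>C_2(\kappa+\sqrt{D/n}),\qquad\langle\xi_1,\xi_2\rangle>C_2\zeta^2. \tag{11}$$
The first two statistics use block 1. They detect large departures and an inaccurate $\hat\beta$. The third detects small departures.

Call a probe *suitable* for an alternative with index $\Theta$ if
$$\|\Theta'-\Theta\|\le n^{-6},\qquad\tau=o(1),\qquad x=o(n),\qquad D\log^2n=o(n).$$
In the SDP version we also require $D\log^3p\le n$.

**Lemma 6.** For large $C_1$, a suitable probe is retained with probability at least $1-\alpha/4$.

*Proof.* Condition on $\hat\beta$ and work in one block.

*Step 1: replacing $\Theta'$ by $\Theta$.* By Markov's inequality, $\max_i|Z_i-Z_i'|\le n^{-5}$ with probability $1-o(1)$. By the density bound, with probability $1-o(1)$ no $Z_i$ lies within $n^{-5}$ of the boundary of a cube. On these events, the two matrices give the same $\chi_i$, and
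$$\max_i|\phi(Z_i)-\phi(Z_i')|\le n^{-3}. \tag{12}$$
So $\mathbb X$ is unchanged, and $\Phi$ changes by at most $n^{-2}$ in norm. It suffices to satisfy the constraints with slack when $\Theta'=\Theta$.

*Step 2: a candidate for $W$.* Let $\omega=\mu'(\hat\beta^\top X)$ and $U=(\phi(Z),\chi X)\in\mathbb R^{D+p}$. By (2), $\Sigma=E[\omega UU^\top]\succeq cI$. Let $(A\ \ B)$ be the first $D$ rows of $\Sigma^{-1}$, so that $\|A\|,\|B\|\le C$. Set
$$\psi=A\phi(Z)+\chi BX,\qquad\tilde X=\chi\omega X.$$
Then $E[\omega\psi\phi^\top]=I$ and $E[\psi\tilde X^\top]=0$. Let $W$ have rows $\psi_i^\top$. This $W$ only witnesses feasibility, so $B$ need not be sparse or estimable.

The vector $V=(\phi(Z),\chi BX)\in\mathbb R^{2D}$ satisfies $\|EVV^\top\|\le C$ and $E\max_i|V_i|^2\le CD\log n$. Apply (1) to $V$ and to $\sqrt\omega V$. With probability $1-o(1)$, we get $\|\Phi\|,\|W\|\le C\sqrt n$ and $\|W^\top\Omega\Phi/n-I\|\le1/10$.

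*Step 3: decomposing $\Gamma$.* Let $M(z)=E[\tilde X\mid Z=z]$. By (D), $|M(z)|\le C$. We have $\Gamma=A\Gamma_1+A\Gamma_2+\Gamma_3$, where
$$\Gamma_1=(P_n-P)\phi M^\top,\qquad\Gamma_2=P_n\phi(\tilde X-M)^\top,\qquad\Gamma_3=(P_n-P)\chi BX\tilde X^\top.$$
Since $E\|\Gamma_1\|_F^2\le CD/n$, Markov's inequality gives $\|\Gamma_1\|^2\le CD/n$ except with probability $\alpha/16$.

For $\Gamma_2$, condition on values of the $Z_i$ with $\|\Phi\|\le C\sqrt n$. For $\Gamma_3$, do not condition. Let $\Gamma_*$ denote either matrix, and fix a unit vector $u$. Then $\Gamma_*u=n^{-1}\sum_iV_i$, where the $V_i\in\mathbb R^D$ now denote independent centered vectors satisfying
$$\Big\|\sum_{i\in I}a^\top V_i\Big\|_{L_q}\le C\sqrt{nq},\qquad\big\||V_i|^2\big\|_{L_q}\le CDq^2 \tag{13}$$
for all unit $a$, all $I\subseteq\{1,\dots,n\}$ and $2\le q\le n$.

For $\Gamma_2$, (13) follows from conditional sub-Gaussianity, $|\Phi a|\le C\sqrt n$ and $|\phi|^2\le CD$. For $\Gamma_3$, each $a^\top V_i$ is a centered product of sub-Gaussian variables. It is therefore sub-exponential, and Bernstein's inequality applies.

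*Step 4: constraint (8).* By (13), $|a^\top\Gamma_*u|\le C\sqrt{q/n}$ except with probability $e^{-q}$. Take $1/4$-nets of the unit sphere of $\mathbb R^D$ and of the unit sphere on each support of size $2s$. There are at most $e^{C(D+S)}$ pairs $(a,u)$. A union bound with $q=C'(D+S)\le n$ gives (8).

*Step 5: constraint (9).* We have $\Gamma^\top\Gamma\preceq C\sum_{l=1}^3\Gamma_l^\top\Gamma_l$. By (13), $E\Gamma_*^\top\Gamma_*\preceq C(D/n)I$. It remains to bound the entries of $H_*=\Gamma_*^\top\Gamma_*-E\Gamma_*^\top\Gamma_*$. For unit $u$,
$$n^2u^\top H_*u=\sum_i(|V_i|^2-E|V_i|^2)+4E_I\Big\langle\sum_{i\in I}V_i,\sum_{i\notin I}V_i\Big\rangle,$$
where $E_I$ averages over all subsets $I$.

Take $q=3\log p$. By symmetrization and Khintchine's inequality, the first sum has $L_q$ norm at most $C\sqrt{nq}\,Dq^2$. This is at most $Cnq\sqrt D$, because $Dq^3\le Cn$.

For fixed $I$, the two sums in the inner product are independent. Apply (13) conditionally to the first, and then coordinatewise to the second. The inner product has $L_q$ norm at most $C\sqrt{nq}\sqrt{Dnq}$.

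Thus $|u^\top H_*u|\le C\sqrt D\log p/n$ except with probability $p^{-3}$. Apply this to the $O(p^2)$ normalized sums and differences of coordinate vectors. Polarization gives (9). ∎

By a Schur complement, (7) and (9) form a semidefinite feasibility problem in $(W,H)$. After doubling $C_1$, the witness satisfies every constraint with a factor of two to spare. The ellipsoid method therefore finds a feasible point in polynomial time. In the exact version, take the feasible $W$ of least Frobenius norm.

## 5. Proofs of the upper bounds

**Proposition 7.** There are constants $C_2,c_3,C_3$ for which either version of the test has level at most $\alpha$. Its power is at least $1-\alpha$ whenever some suitable probe satisfies
$$\|g-\eta^\top\phi\|_\infty\le c_3\|g\|,\qquad\|g\|\ge C_3\zeta. \tag{14}$$

*Proof.* Write $R=\bar R+\varepsilon$, where $\bar R$ is the conditional mean given block 0 and all covariates. Put $\bar\xi_l=W^\top\bar R/n$ and $\delta=\beta-\hat\beta$. Under either hypothesis, $\delta$ is $2s$-sparse and $|\delta|\le2K$.

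**Noise.** By Bernstein's inequality and a net, with probability $1-o(1)$,
$$P_n(u^\top X)^2\le C|u|^2\quad\text{for all $2s$-sparse $u$, in both blocks.} \tag{15}$$
Condition on block 0 and on covariates satisfying (15). For each retained probe, the following bounds hold except with probability $e^{-x}$:
$$
\begin{gathered}
|\mathbb X^\top\varepsilon/n|_{(2s)}\le C\kappa,\qquad|\Phi^\top\varepsilon/n|\le C\sqrt{(D+x)/n},\\
|\langle\xi_1,\xi_2\rangle-\langle\bar\xi_1,\bar\xi_2\rangle|\le C\zeta^2+C\zeta(|\bar\xi_1|+|\bar\xi_2|).
\end{gathered}\tag{16}
$$
Indeed, $\Phi^\top\varepsilon/n$, $W^\top\varepsilon/n$, and every $2s$-coordinate subvector of $\mathbb X^\top\varepsilon/n$ are $C/\sqrt n$-sub-Gaussian. Nets and a union over supports give the first line, and also $|\xi_1-\bar\xi_1|\le C\sqrt{(D+x)/n}$.

The two blocks are conditionally independent, so
$$|\langle\xi_1-\bar\xi_1,\xi_2-\bar\xi_2\rangle|\le C\sqrt{(D+x)x}/n.$$
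The two cross terms are at most $C|\bar\xi_l|\sqrt{x/n}$. This proves (16).

**Level.** By Lemma 4 and Markov's inequality, with probability at least $1-\alpha/2$ we have (15), $|\delta|\le C\sqrt{S/n}$, and $P_n(\delta^\top X)^4\le C|\delta|^4$ in both blocks. Taylor's theorem then gives, for all probes at once,
$$\|\bar R\|_n\le C|\delta|,\qquad\|\bar R-\Omega\mathbb X\delta\|_n\le C|\delta|^2.$$
So $\bar R$ contributes at most $C\sqrt{S/n}$ to each of the first two statistics in (11). By (7), (10) and $\tau^2\ge S/n$,
$$|\bar\xi_l|\le C\tau|\delta|+C|\delta|^2\le C\zeta.$$
Sum the failure probabilities in (16) over the probes. For large $C_2$, the level is at most $\alpha$.

**Power.** Condition on $\hat\beta$. Put $F=\chi\cdot(g(Z)+\delta^\top X)$ and $\Delta=\|g\|+|\delta|\le C$. Let $\mathbf g$ be the vector with entries $g(Z_i)$.

Outside an event of probability $\alpha/2+o(1)$, the probe is retained, the conclusions of Step 1 of Lemma 6 hold, and (16) holds. In particular,
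$$\|\mathbf g-\Phi\eta\|_n\le2c_3\|g\|,\qquad\bar R_i=\mu(\hat\beta^\top X_i+F_i)-\mu(\hat\beta^\top X_i).$$
Outside a further event of probability $\alpha/4$, both blocks satisfy
$$
\begin{gathered}
\|\mathbf g\|_n\le C\|g\|,\qquad\|\bar R\|_n\le C\Delta,\\
\|F^2\|_n\le C(\|g\|_\infty\|g\|+|\delta|^2),\qquad\langle\bar R,F\rangle_n\ge c\Delta^2.
\end{gathered}\tag{17}
$$
The first three bounds are Markov's inequality. The last follows from (3) and Chebyshev's inequality, since each summand has variance at most $CEF^4\le C\Delta^2$, while $n\Delta^2\ge C_3^2$ is large.

Suppose neither of the first two statistics in (11) rejects. By (16), $\langle\bar R,\mathbb X\delta\rangle_n\le C\kappa|\delta|$. Hence
$$c\Delta^2\le C\kappa\Delta+\langle\bar R,\mathbf g\rangle_n.$$
We bound the last term in two ways. First, it is at most $C\Delta\|g\|$, which gives
$$|\delta|\le C(\kappa+\|g\|). \tag{18}$$
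Second, writing $\mathbf g=\Phi\eta+(\mathbf g-\Phi\eta)$ and using the second statistic, it is at most $C(\kappa+\sqrt{D/n})\Delta+Cc_3\Delta^2$. For small $c_3$, this gives $\Delta\le C(\kappa+\sqrt{D/n})=o(1)$. By (5), $\|g\|_\infty=o(1)$.

Taylor's theorem gives $\bar R=\Omega(\mathbf g+\mathbb X\delta)+O(F^2)$ entrywise. By (7), (10), (17) and (18),
$$
\begin{aligned}
|\bar\xi_l-\eta|&\le\tfrac14|\eta|+Cc_3\|g\|+C\tau|\delta|+C(\|g\|_\infty\|g\|+|\delta|^2)\\
&\le\tfrac14|\eta|+(Cc_3+o(1))\|g\|+C(\tau\kappa+\kappa^2).
\end{aligned}
$$
Here $\tau\kappa+\kappa^2\le C\zeta$ and $(1-c_3)\|g\|\le|\eta|\le\|g\|$. For small $c_3$ and large $C_3$, we obtain $|\bar\xi_l-\eta|\le|\eta|/3$. Therefore $\langle\bar\xi_1,\bar\xi_2\rangle\ge\frac29|\eta|^2$. By (16),
$$\langle\xi_1,\xi_2\rangle\ge c\|g\|^2-C\zeta^2-C\zeta\|g\|>C_2\zeta^2$$
for large $C_3$. The third statistic rejects. ∎

**Choice of probes.** For a known index, use one probe, with $\Theta'=\Theta$, $x=\log(4/\alpha)$, and the resolution specified below.

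For an unknown index, use every resolution with $D\le n$. For each $k$ with $d\le k\le n/\log p$, use every $\Theta'$ with at most $k$ nonzero rows and entries in $n^{-7}\mathbb Z\cap[-1,1]$. There are $p^{O(k)}$ such probes, so $x=C_0k\log p$ is a valid weight for large $C_0$. Every index with at most $k$ nonzero rows is within $n^{-6}$ of one of these matrices. For Theorem 2(a), use only the given $k$.

In all cases the relevant probe has $x\asymp\Lambda$. By (4), condition (14) holds once $\|g\|\ge C(D^{-\nu/d}+\zeta)$.

**Proof of Theorem 1(a).** Use the exact version, and apply (6) with $\pi=\sqrt\Lambda/n$. The resulting probe is suitable. Since $\nu\ge d/2$, we have $D\le Cn^{2/3}$, so $D^2/n^2\le C\sqrt D/n$. Thus
$$\tau^2\frac Sn=\frac{DS+S^2}{n^2}\le\frac{D^2+2S^2}{n^2}\le C\frac{\sqrt D}{n}+2\frac{S^2}{n^2}.$$
Consequently $D^{-2\nu/d}+\zeta^2\le C(\pi^\gamma+\Lambda/n+S^2/n^2)\le C\rho_{\rm stat}^2$. ∎

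**Proof of Theorem 2(a).** Use the SDP version, and apply (6) with $\pi=\sqrt\Lambda/n+S^2/n^2$. Then $D\log^3p=o(n)$ and $\tau^2\le D/n+C\pi^{\gamma-1/2}=o(1)$, so the probe is suitable. Also,
$$\frac{DS}{n^2}\le\sqrt D\cdot\frac1{\sqrt n}\cdot\frac Sn\le\sqrt D\,\pi.$$
Hence $\zeta^2\le C(\Lambda/n+\sqrt D\pi)$, and $D^{-2\nu/d}+\zeta^2\le C\rho_{\rm comp}^2$. For a known index or bounded $k$, there are polynomially many probes. ∎

**Upper bound in Corollary 3.** Use the SDP version with all resolutions and $x=\log(8j^2/\alpha)$. By (4), some fixed $j=j(h)$ satisfies the first condition of (14) for every multiple of $h$. That probe is suitable and has $\zeta\le C_h(n^{-1/2}+S/n)$. ∎

## 6. Statistical lower bounds

Assume (L). We use the second-moment method. Suppose a mixture of alternatives has likelihood ratio $\mathcal L$ with respect to a null law. The total variation distance between them is at most $\frac12(E_0\mathcal L^2-1)^{1/2}$. So no test succeeds if $E_0\mathcal L^2$ is sufficiently close to 1.

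Let $J,J'$ be independent uniform $q$-subsets of a set of size $p'\ge p/(2d)$, where $q\le p^{1/2-\iota}$. Hoeffding's comparison of sampling with and without replacement gives
$$E\exp(\iota|J\cap J'|\log p)\le(1+p^\iota q/p')^q=1+o(1). \tag{19}$$

**Bump functions.** Fix a nonzero smooth function that is supported inside a cube and orthogonal to affine functions. Partition $Q$ into equal cubes, with an even number along each side, and pair the cubes under $z\mapsto-z$. On one cube of each pair place a rescaled copy of the function, extend it oddly, and normalize.

For $D$ of any prescribed order, this gives orthonormal odd functions $h_1,\dots,h_D$. They have disjoint supports and are orthogonal to linear functions. For $h_a=\sum_ja_jh_j$,
$$\|h_a\|=|a|,\qquad\|h_a\|_\infty\le C\sqrt D|a|_\infty,\qquad\|h_a\|_{C^\nu}\le CD^{1/2+\nu/d}|a|_\infty. \tag{20}$$

### 6.1 The first two terms of $\rho_{\rm stat}$

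Take $X\sim N(0,I_p)$, $\beta=0$ and $g=\rho D^{-1/2}\sum_je_jh_j$, with independent random signs $e_j$. By (20), condition (G) holds if $\rho\le cD^{-\nu/d}$.

Let $\tilde Y\in\{\pm1\}$ have conditional mean $\vartheta(g(Z))$. For the identity link, take $\vartheta(y)=y$ and $Y=\tilde Y$. For the logistic link, take $\vartheta(y)=\tanh(y/2)$ and $Y=(\tilde Y+1)/2$. The null law has $g=0$.

For an unknown index, form $d$ disjoint groups of $\lfloor p/d\rfloor$ coordinates. Independently for each $i$, let column $i$ of $\Theta$ be the normalized indicator of a uniform $\lfloor k/d\rfloor$-subset $J_i$ of group $i$. For two independent draws, $\Theta^\top\Theta'$ is diagonal. Its norm $t$ is at most 1 and satisfies
$$\Lambda t\le2d\log p\sum_i|J_i\cap J_i'|. \tag{21}$$
For a known index, $t=1$.

The functions $f_j=\vartheta(\rho D^{-1/2}h_j)$ are odd and have disjoint supports, with $Ef_j(Z)^2\le\rho^2/D$. Also $\vartheta(g)=\sum_je_jf_j$.

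Centered functions of $Z$ and $Z'=\Theta'^\top X$ have absolute correlation at most $t$. This is Gebelein's inequality, which here follows directly from the Hermite expansion. So the matrix $G_{jl}=E[f_j(Z)f_l(Z')]$ has $\|G\|\le t\rho^2/D$. Therefore
$$E_0\mathcal L^2=E(1+e^\top Ge')^N\le E\exp\Big(\min\Big\{N\rho^2t,\ \frac{N^2\rho^4t^2}{2D}\Big\}\Big).$$
The first entry of the minimum uses $|e^\top Ge'|\le t\rho^2$. The second uses $E_e\exp(e^\top w)\le\exp(|w|^2/2)$.

Make either of two choices, with $c$ small:

* $D$ bounded and $\rho=c\sqrt{\Lambda/n}$;
* $D$ as in (6) with $\pi=\sqrt\Lambda/n$, and $\rho=c\pi^{\gamma/2}$.

In both cases the exponent is at most $Cc^2\Lambda t$. For a known index, this is small. For an unknown index, (19) and (21) give $E_0\mathcal L^2=1+o(1)$. This proves the lower bounds for the first two terms.

### 6.2 Hiding a nonlinearity in the design

The remaining lower bounds all come from one construction. Its idea, correlating the tested feature with an unknown sparse direction, appears for a single coefficient in Ren et al. and in Cai and Guo.

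Let $Z\sim N(0,I_d)$, $\Xi\sim N(0,I_{p-d})$ and $T$ be independent. For the identity link, let $T\sim N(0,1)$ and $Y=T$. For the logistic link, let $T$ be uniform on $\{\pm\frac12\}$ and $Y=T+\frac12$.

Given $a\in\mathbb R^D$, $b\in[0,1]$ and an $s$-sparse unit vector $v$, let $P_{a,b,v}$ be the law of $(X,Y)$ with
$$X=(Z,X'),\qquad X'=\Xi+\{h_a(Z)+bT\}v.$$
Since $v^\top X'-h_a(Z)=bT+v^\top\Xi$, Bayes' formula gives
$$m(X)=\mu\big(b'v^\top X'-b'h_a(Z)\big).$$
Here $b'=b/(1+b^2)$ for the identity link and $b'=b$ for the logistic link. Thus
$$g=-b'h_a,\qquad b|a|/2\le\|g\|\le b|a|. \tag{22}$$

Suppose $\|h_a\|_\infty\le1$. The sub-Gaussian conditions and (D) are then immediate. For $u=(u_1,u_2)$, we have $|u_2|\le\|u^\top X\|_{L_2}$ and $|u_1|\le\|u^\top X\|_{L_2}+\sqrt3|u_2|$. This gives $EXX^\top\succeq I/K$. Hence $P_{a,b,v}$ is an alternative whenever also $\|g\|_{C^\nu}\le K$. The law $P_0$ with $a=0$ and $b=0$ belongs to the null.

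The construction, and the next lemma, also apply with $D=1$ and $h_1$ equal to the function $h$ of Corollary 3.

**Lemma 8.** Suppose $D\log^2n=o(n)$. Let $\mathsf G$ be a $(D+1)\times(p-d)$ matrix of independent unit-variance Gaussians with mean
$$2\sqrt N\binom ab v^\top.$$
A randomized polynomial-time map, not depending on $(a,b,v)$, sends $\mathsf G$ to a sample whose law is within $o(1)$ of $P_{a,b,v}^{\otimes N}$ in total variation. The error is uniform in $(a,b,v)$.

*Proof.* Draw $(Z_i,T_i)_{i\le N}$, which determines the $Y_i$. Let $\mathsf F$ have rows
$$(h_1(Z_i),\dots,h_D(Z_i),T_i)/(2\sqrt N).$$
Before normalization, these rows have second-moment matrix at most $I$. By (1), $\|\mathsf F\|\le1$ with probability $1-o(1)$.

On that event, let the $X_i'$ be the rows of
$$\mathsf F\mathsf G+(I-\mathsf F\mathsf F^\top)^{1/2}\mathsf G',$$
where $\mathsf G'$ is a fresh standard Gaussian matrix. Given the $(Z_i,T_i)$, this matrix has independent unit-variance Gaussian entries. Its $i$th row has mean $\{h_a(Z_i)+bT_i\}v^\top$, as required. Off the event, use the rows of $\mathsf G'$. ∎

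Let $v$ be the normalized indicator of a uniform $s$-subset $J$, and let $a$ be independent of $v$. By Lemma 8, it suffices to bound the second moment in the Gaussian matrix model. With primes denoting independent copies, that moment is
$$E\exp\{4N(\langle a,a'\rangle+b^2)t\},\qquad t=|J\cap J'|/s. \tag{23}$$
Note that $St=|J\cap J'|\log p$.

**Completion of Theorem 1(b) and Corollary 3.** Take $D=1$, a fixed shape $h_1=h$, and $a=b=\sqrt{cS/n}$. Since $S=o(n)$, these laws are alternatives. By (22), $\|g\|\ge cS/(2n)$. The exponent in (23) is $24cSt$, so (19) makes the second moment $1+o(1)$ for small $c$. Together with Section 6.1, this covers all three terms of $\rho_{\rm stat}$. ∎

**Proof of Theorem 1(c).** Choose $D$ by (6) with $\pi=S^{3/2}/n^2\ge1/n$. Put $b^2=cS/n$. Let $a$ have independent random signs and entries of equal magnitude, with $|a|^2=c\sqrt{DS}/n=o(1)$.

Then $\|g\|^2\asymp c^2\sqrt D\pi\asymp c^2\pi^\gamma$. By (20), $\|h_a\|_\infty=o(1)$ and $\|g\|_{C^\nu}\le Cc$. Averaging over the signs bounds (23) by
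$$E\exp(4Nb^2t+8N^2|a|^4t^2/D)\le E\exp(CcSt).$$
By (19), this is $1+o(1)$ for small $c$. ∎

## 7. The computational lower bound

We now prove Theorem 2(b). Turning planted bits into Gaussians follows Ma and Wu (2015) and Brennan, Bresler and Huleihel (2018). Rotations of such matrices are used by Brennan and Bresler. The additional step here is to guess one row of the planted clique and use it to correlate the response with the hidden direction.

Suppose a polynomial-time test succeeds at $(s/n)^\gamma/\ell^3$, where $\ell=\log n$. Choose $D$ by (6) with $\pi=(s/n)^2$. Then
$$D^{1/4}\asymp(n/s)^{1-\gamma},\qquad D^{\nu/d}\asymp(n/s)^\gamma,\qquad D\ell^2=o(n).$$
Put $L=\lceil\ell^2\rceil$, and consider the BPC problem with
$$m_1=D+1,\qquad k_1=\lfloor\sqrt D/\ell\rfloor+1,\qquad m_2=L(p-d),\qquad k_2=\lfloor3Ls/4\rfloor.$$
The dimensions are polynomially related. Clearly $k_1=o(\sqrt{m_1})$, and $k_2=o(\sqrt{m_2})$ because $\sigma'>2\sigma$. We show how to solve this problem in polynomial time.

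**Step 1: convert bits to Gaussians.** Let $\varphi_\theta$ be the $N(\theta,1)$ density, and put $\theta=1/\ell$. Replace each 1 by a draw from $\varphi_\theta$. Replace each 0 by a draw from the density proportional to $(2\varphi_0-\varphi_\theta)_+$, using rejection sampling.

The inequality $\varphi_\theta(y)>2\varphi_0(y)$ forces $y>\ell\log2$. Hence
$$\int(\varphi_\theta-2\varphi_0)_+\le e^{-c\ell^2}.$$
A fair bit therefore becomes $N(0,1)$ up to total variation $e^{-c\ell^2}$. There are only polynomially many entries. So, at total cost $o(1)$, we may treat the matrix as standard Gaussian noise plus a mean. The mean is zero in the unplanted case and $\theta1_I1_J^\top$ in the planted case, where $I\times J$ is the planted submatrix.

**Step 2: run the test.** Divide the columns into $L$ batches of size $p-d$. For each row $i_0$ and each batch, do the following with fresh randomness:

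1. Move row $i_0$ to the bottom.
2. Multiply the other $D$ rows on the left by a Haar-distributed orthogonal matrix.
3. Apply the map of Lemma 8, and run the test on the resulting sample.

Declare "planted" if, for some $i_0$, more than half of the $L$ runs reject. This takes polynomial time.

**Unplanted case.** For fixed $i_0$, the runs are independent, and each rejects with probability at most $\alpha+o(1)$. Since $\alpha<1/2$, Hoeffding's inequality and a union bound show that the error probability is at most $(D+1)e^{-cL}=o(1)$.

**Planted case.** By hypergeometric concentration, with probability $1-o(1)$ every batch contains between $s/2$ and $s$ planted columns. Condition on such $(I,J)$, and fix $i_0\in I$. The $L$ runs for this row are independent.

Consider a batch with $s'$ planted columns, and let $v$ be their normalized indicator. Given the rotation, the input to Lemma 8 has the required form, with
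$$b=\frac{\sqrt{s'}}{2\ell\sqrt N},\qquad a=b\sqrt{k_1-1}\,u.$$
Here $u$ is uniform on the unit sphere of $\mathbb R^D$. With probability $1-o(1)$, $|u|_\infty\le\ell/\sqrt D$. On that event, (20) and (22) give
$$\|h_a\|_\infty\le CD^{1/4}\sqrt{s/n}\asymp(s/n)^{\gamma-1/2}=o(1),$$
$$\|g\|\asymp b^2\sqrt{k_1}\asymp(s/n)^\gamma\ell^{-5/2},$$
$$\|g\|_{C^\nu}\le C\ell D^{\nu/d}\|g\|\le C\ell^{-3/2}.$$
So $P_{a,b,v}$ is an alternative at separation at least $(s/n)^\gamma/\ell^3$. Its index is the first $d$ coordinate vectors. Each run therefore rejects with probability at least $1-\alpha-o(1)$, and the majority rejects with probability $1-o(1)$.

Both error probabilities vanish, contradicting the BPC conjecture. ∎

## 8. Scope

Theorem 2(b) is conditional on the BPC conjecture. All other results are unconditional.

The tests use sample splitting and conservative critical values that depend on $K$ and $s$. They establish optimal rates, but do not provide a pivotal limit law like that of Tan, Tang and Zhu. Condition (D) avoids their linear conditional mean assumption, but is not implied by their hypotheses.

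Two rates remain open: the exact minimax rate for $\nu<d/2$ and large $s$, where Theorem 1(c) shows that a further term is needed, and the polynomial-time rate when $k$ grows with $n$.
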